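\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{Thm}{Theorem}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{cor}[Thm]{Corollary}
\newtheorem{defi}[Thm]{Definition}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}

\begin{document}

\title{Abelian plus nilpotent has linear derived length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, if 2 is invertible, a Lie algebra which is the sum of an abelian subalgebra and a nilpotent subalgebra of class $c$ has derived length at most $26c$.
We also construct examples over any field, showing that the derived length can exceed the sum of the two classes, and that it can grow like $\sqrt{2c}$.
\end{abstract}

\maketitle

\section{Introduction}

A Lie algebra $L$ is called {\em nildecomposable} if $L=A+B$ for two nilpotent subalgebras $A$ and $B$. The sum need not be direct, and the summands need not be ideals.
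We write $L^{(0)}=L$ and $L^{(m+1)}=[L^{(m)},L^{(m)}]$. The derived length of $L$ is the least $m$ with $L^{(m)}=0$.

Kegel \cite{Kegel} asked in 1963 whether a nildecomposable Lie ring is solvable.
For finite-dimensional algebras this is true in characteristic zero, by Goto \cite{Goto}, and in odd characteristic, by Panyukov \cite{Pan} and, for $p>5$, Zusmanovich \cite{Z1}.
The case of an abelian summand was studied by Kostrikin \cite{Kos} and by Petravchuk \cite{P1}, who found a non-solvable example in characteristic 2.
The infinite-dimensional problem is discussed in \cite{Z2}.

The quantitative problem is to bound the derived length of $L$ in terms of the nilpotency classes of $A$ and $B$.
It is the main question of Burde's paper \cite{Burde}, where it arises from simply transitive affine actions.
If both summands are abelian then $L^{(2)}=0$, by the argument of It\^o \cite{Ito}. This suggests the sum of the two classes as a bound.
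For finite groups that bound was an old conjecture, refuted by Cossey and Stonehewer \cite{CS}.
For Lie algebras the closest earlier result that we know is Petravchuk's bound for an abelian summand and a summand of class 2 \cite{P2}.
We show that, with one abelian summand, the expected bound is false in every characteristic, and true up to a constant factor in every characteristic other than 2.

\begin{Thm} \label{main}
Let $L$ be a Lie algebra over a commutative ring containing $1/2$. Suppose that $L=A+B$, where $A$ is an abelian subalgebra and $B$ is a nilpotent subalgebra of class at most $c$, with $c\geq 1$.
Then $L$ is solvable of derived length at most $26c$.
\end{Thm}

No finiteness is assumed. The proof occupies section 2.
We filter the enveloping algebra of $B$ by ideals $J(t,n)$, spanned by long products in which the factors from the $t$-th term of the lower central series carry enough weight.
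Applying these ideals to $L$ gives a chain of about $\log_2 c$ subalgebras that ends in $B$.
The derived series of $L$ enters the first of them after $22c$ steps.
A bilinear and a trilinear identity then show that it passes from each one to the next in about $\log_2 c$ steps.

Section 3 contains the lower bounds. Let $f(c)$ be the largest derived length in Theorem \ref{main}, over a given field of characteristic different from 2.
Theorem \ref{four} provides a finite-dimensional nilpotent algebra showing that
$$f(2)\geq 4>1+2,$$
so that the sum of the classes is not a bound, even in characteristic zero.
Theorems \ref{main} and \ref{root} together give
$$\lfloor\sqrt{2c}\rfloor\leq f(c)\leq 26c.$$
We do not determine the order of growth of $f$ within this range, and our upper bound does not cover two non-abelian summands.
Corollary \ref{groups} transfers the results to nilpotent Lie groups.

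\section{Proof of the linear bound}

The integer $c$ and the ground ring are fixed in this section. We put $s=\lfloor\log_2c\rfloor+1$, so that $2^{s-1}\leq c<2^s$. A Lie algebra of class at most $c$ has derived length at most $s$.

\begin{defi}
A {\em factorization} is a Lie algebra $L=A+B$, with $A$ an abelian subalgebra and $B$ a nilpotent subalgebra of class at most $c$. It is {\em reduced} if $B$ contains no non-zero ideal of $L$.
\end{defi}

The enveloping algebra $U=U(B)$ acts on $L$ by the adjoint action, and we write $hx=[h,x]$ for $h\in B$. By a submodule we always mean a $U$-submodule.

\begin{lem} \label{sub}
Let $L=A+B$ be a factorization, $Y\subseteq L$ a submodule, and $K=B+Y$.
\begin{enumerate}
\item $K=(A\cap K)+B$ is a factorization, and $[K,K]\subseteq B+[B,Y]$.
\item If $I$ is the largest ideal of $L$ contained in $K$, then $K=B+I$, and $L/I$ is a reduced factorization.
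\item If $L$ is reduced then $A\cap B=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $K$ contains $B$ we have $K=(A\cap K)+B$. Since $A$ is abelian we have $[K,K]=[B,K]$, and this gives (1).

By reordering products we get $U(L)=U(B)U(A)$. The elements of $A$ kill $A\cap K$, so the ideal of $L$ generated by $A\cap K$ is $U(A\cap K)\subseteq K$.
Thus $A\cap K\subseteq I$ and $K=B+I$. The image of $B$ in $L/I$ is $K/I$, which contains no non-zero ideal. This proves (2), and the case $Y=0$ gives (3).
\end{proof}

Let $\gamma_1=B$ and $\gamma_{i+1}=[B,\gamma_i]$, so that $\gamma_{c+1}=0$.

\begin{defi}
A {\em letter of depth $i$}, where $1\leq i\leq c$, is an element of $\gamma_i$ labelled by the integer $i$. A {\em word} is a finite sequence of letters, and stands also for their product in $U$.

The {\em weight} $|w|$ of a word $w$ is the sum of the depths of its letters. Its {\em $t$-weight} is the sum of those depths that are at least $t$.

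We denote by $M_n$ the span of the words of weight at least $n$, and by $J(t,n)$ the span of the words of weight at least $n$ and $t$-weight at least $c$.
\end{defi}

For example a word with letters of depths $1,3,2$ has weight 6, 2-weight 5 and 4-weight 0.

Both $M_n$ and $J(t,n)$ are two-sided ideals of $U$. They map onto the corresponding ideals for any quotient of $B$.
We have $J(1,n)=M_n$ for $n\geq c$, and $J(t,n)=0$ for $t>c$. A word of weight at least $c$ kills the submodule $B$ of $L$.

For $1\leq t\leq c$ we call a word {\em $t$-short} if all its letters have depth at least $t$, its weight is at least $c$, and the weight drops below $c$ when the last letter is removed.
A $t$-short word $w$ with $r$ letters satisfies
$$|w|<2c,\qquad (r-1)t<c.$$

\begin{lem} \label{order}
Let $1\leq t\leq c$.
\begin{enumerate}
\item $J(t,n)$ is spanned by words $wu$ of weight at least $n$, with $w$ $t$-short.
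\item $J(t,22c)\subseteq M_{5c}\,J(t,16c)$.
\end{enumerate}
\end{lem}

\begin{proof}
The commutator of letters of depths $i$ and $j$ is a letter of depth $i+j$, or is zero if $i+j>c$.
So exchanging two adjacent letters changes a word by a word with fewer letters, the same weight, and no smaller $t$-weight.
By induction on the number of letters, $J(t,n)$ is spanned by those of its defining words in which the letters of depth at least $t$ come first. Each of these begins with a $t$-short word, which proves (1).

In the same way $J(t,22c)$ is spanned by those of its defining words in which the letters of depth at least $t$ come last.
Remove from such a word the shortest initial segment of weight at least $5c$. This segment has weight less than $6c$, so the rest has weight more than $16c$.
The rest either contains all the letters of depth at least $t$, or consists of such letters only. In both cases its $t$-weight is at least $c$.
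\end{proof}

We use the standard Hopf algebra structure of $U$. For a word $w$ the sum $\sum w_{(1)}\otimes w_{(2)}$ runs over all splittings of $w$ into two complementary subwords, and the antipode $S(w)$ is the reversed word up to sign.
The action of $U$ on itself by iterated commutators is
$$\ad(w)u=\sum w_{(1)}\,u\,S(w_{(2)}).$$
Any $B$-equivariant bilinear map $F$ of modules satisfies
\begin{equation} \label{move}
F(wx,y)=\sum w_{(1)}F(x,S(w_{(2)})y),
\end{equation}
and the same holds with the roles of the two variables exchanged.

The next lemma says that a word with few letters cannot absorb many commutators unless its letters get much deeper.

\begin{lem} \label{absorb}
Let $1\leq t\leq c$, and let $w$ be a word with $r$ letters, all of depth at least $t$, where $(r-1)t<c$.
If $v$ is a word with $|v|\geq 2c$, then $\ad(v)w$ is a sum of words of weight $|w|+|v|$ and of $2t$-weight greater than $|v|-c$.
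\end{lem}

\begin{proof}
If $r=0$ then $\ad(v)w=0$. Otherwise, by the Leibniz rule, $\ad(v)w$ is a sum of words with $r$ letters, obtained by distributing the letters of $v$ among those of $w$ and taking commutators.
A letter whose depth stays below $2t$ has received weight less than $t$.
As $rt<c+t\leq |v|$, this happens for at most $r-1$ letters. Together they have received weight less than $c$. The remaining weight of $v$ goes to letters of final depth at least $2t$.
\end{proof}

We can now prove the bilinear identity.

\begin{prop} \label{two}
Let $L=A+B$ be a reduced factorization and $1\leq t\leq c$. Suppose that $J(2t,22c)L\subseteq B$. Then the submodule $Y=J(t,16c)L$ satisfies $[Y,Y]\subseteq B$.
\end{prop}

\begin{proof}
By Lemma \ref{sub} we have $L=A\oplus B$. Let $\pi:L\to B$ be the projection, and let $\bar x$ be the class of $x$ in the module $L/B$.
Consider the equivariant map $F(x,y)=\overline{[x,y]}$. Since $A$ is abelian,
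$$F(x,y)=\pi(x)\bar y-\pi(y)\bar x.$$
For $y\in L$ define a linear map $\Phi_y:U\to U$ by
$$\Phi_y(w)=-\sum w_{(1)}\,\pi(S(w_{(2)})y).$$
Formula \eqref{move} gives $F(wx,y)=(\ad(w)\pi(x))\,\bar y+\Phi_y(w)\bar x$. The first term vanishes if $|w|\geq c$. Therefore
\begin{equation} \label{phi}
F(wx,y)=\Phi_y(w)\bar x\qquad\mbox{for } w\in M_c.
\end{equation}

By Lemma \ref{order} it is enough to prove that $F(wux,vy)=0$ for all $x,y\in L$ and all words $w,u,v$ such that $w$ is $t$-short, $|w|+|u|\geq 16c$ and $|v|\geq 16c$.
We move $v$ to the first variable by \eqref{move}, and then past $w$ by the identity $aw=\sum(\ad(a_{(1)})w)\,a_{(2)}$ of $U$. The result is
$$F(wux,vy)=\sum v_{(1)}F\big((\ad(Sv_{(2)})w)\,S(v_{(3)})\,ux,\;y\big),$$
where the sum runs over the splittings of $v$ into three subwords.
Fix the subword $v_{(2)}$, let $v'$ be its complement in $v$, and put $w'=\ad(Sv_{(2)})w$. We show that the terms with this $v_{(2)}$ add up to zero. One of $v_{(2)}$ and $v'$ has weight at least $8c$.

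Suppose first that $|v_{(2)}|\geq 8c$. By Lemma \ref{absorb} the element $w'S(v_{(3)})u$ is a combination of words of weight at least $24c$ and $2t$-weight at least $7c$.
In such a word the shortest initial segment of weight at least $c$ has weight less than $2c$. So the rest of the word lies in $J(2t,22c)$ and sends $x$ into $B$, and then the initial segment kills it. Thus each term is zero.

Suppose now that $|v'|\geq 8c$. Since $w'\in M_c$ we can apply \eqref{phi}, and the terms add up to
$$\sum v'_{(1)}\Phi_y(w')S(v'_{(2)})\,u\bar x=\big(\ad(v')\Phi_y(w')\big)\,u\bar x.$$
Here $\Phi_y(w')$ is a combination of products $w''\beta$, where $\beta\in B$ is a letter of depth 1, and $w''$ is a word with no more letters than $w$, all of depth at least $t$.
In a non-zero term of $\ad(v')(w''\beta)$ the letter $\beta$ receives weight less than $c$, so $w''$ receives weight more than $7c$.
By Lemma \ref{absorb} we get $\ad(v')\Phi_y(w')\in J(2t,8c)$.
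Moreover $|u|>14c$, because $|w|<2c$. Hence $(\ad(v')\Phi_y(w'))u$ lies in $J(2t,22c)$, which kills $L/B$.
\end{proof}

The condition $[Y,Y]\subseteq B$ is that of a symmetric pair, and by itself it does not imply solvability.
The abelian summand gives a further trilinear identity. This is the only place where we divide by 2.

\begin{prop} \label{three}
Let $L=A+B$ be a factorization, and let $Y$ be a submodule with $[Y,Y]\subseteq B$. Then $K=B+M_{5c}Y$ satisfies $K^{(s+1)}\subseteq B$.
\end{prop}

\begin{proof}
By Lemma \ref{sub} we may replace $L$ by $B+Y$, and then factor out the largest ideal contained in $B$. So we assume that $L=B+Y$ is reduced.
The submodule $Y\cap B$ is an ideal, because $[Y\cap B,Y]$ lies both in $Y$ and in $B$. Hence it is zero, and $L=Y\oplus B=A\oplus B$.
It follows that $A=\{y+C(y):y\in Y\}$ for a linear map $C:Y\to B$.
Taking the components in $B$ and in $Y$ of $[y+C(y),y'+C(y')]=0$ we find
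$$[y,y']=-[C(y),C(y')],\qquad C(y)y'=C(y')y.$$
Consider the equivariant map $\Gamma:Y^{\otimes 3}\to Y$ given by $\Gamma(y_1,y_2,y_3)=[[y_1,y_2],y_3]$. The two relations give
\begin{eqnarray*}
\Gamma(y_1,y_2,y_3)&=&-[C(y_1),C(y_2)]\,y_3\\
&=&\big(C(y_2)C(y_3)-C(C(y_2)y_3)\big)\,y_1.
\end{eqnarray*}
So, as a function of $y_3$, the map $\Gamma$ is the action of an element of $B$, and this element is killed by $\ad(M_c)$.
As a function of $y_1$ it is the action of an element of $B+B\cdot B\subseteq U$, which is killed by $\ad(M_{2c})$. By antisymmetry the same holds for $y_2$.

The Lie algebra $B\oplus B\oplus B$ acts on $Y^{\otimes 3}$. For a letter $h$ we consider
$$h^{12}=(h,h,0),\qquad h^{13}=(h,0,h),\qquad h^{23}=(0,h,h)$$
as letters of three types, with the same depth as $h$.
Apply \eqref{move} to $\Gamma$, treating two of the variables as a single one. By the previous paragraph we obtain
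\begin{equation} \label{pairs}
\Gamma\circ v^{12}=0\ \mbox{ if } |v|\geq c,\qquad
\Gamma\circ v^{13}=\Gamma\circ v^{23}=0\ \mbox{ if } |v|\geq 2c.
\end{equation}
Since $(h,0,0)=\frac12(h^{12}+h^{13}-h^{23})$, and similarly for the other positions, every element of $\gamma_i\oplus\gamma_i\oplus\gamma_i$ is a sum of three letters of depth $i$, one of each type.

We claim that $\Gamma\circ u=0$ for every product $u$ of letters of the three types with total weight at least $5c$. We argue by induction on the number of letters.
For at least one type, the letters of that type have the total weight required in \eqref{pairs}. Move them to the left.
The reordered product is killed by \eqref{pairs}. The commutator terms are sums of products with fewer letters and the same weight, and the claim follows.

Let $Y_0=M_{5c}Y$. By the claim $[[Y_0,Y],Y]=0$. So the submodule $[Y_0,Y]\subseteq B$ is an ideal of $L$, and it must be zero.
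Thus $Y_0$ is an abelian ideal of $K$ with quotient $B$, and $K^{(s+1)}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $t=1,2,4,\dots,2^s$ consider the subalgebra
$$K_t=B+J(t,22c)L.$$
We have $K_1=B+M_{22c}L$ and $K_{2^s}=B$.
By Lemma \ref{sub} the derived algebra of $B+M_nL$ lies in $B+M_{n+1}L$. Hence $L^{(22c)}\subseteq K_1$.

Let $t\leq 2^{s-1}$, and let $I$ be the largest ideal of $L$ contained in $K_{2t}$.
By Lemma \ref{sub} we have $K_{2t}=B+I$, and $L/I$ satisfies the hypotheses of Proposition \ref{two}.
So Proposition \ref{three} applies to the submodule $J(t,16c)(L/I)$. Together with Lemma \ref{order}(2) it gives
$$K_t^{(s+1)}\subseteq B+I=K_{2t}.$$
Finally $B^{(s)}=0$. The derived length of $L$ is therefore at most $22c+s(s+2)$, and $s(s+2)\leq 2^{s+1}\leq 4c$.
\end{proof}

\section{Constructing long derived series}

In this section $k$ is an arbitrary field.
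The first example starts from a Heisenberg algebra extended by a metabelian algebra. Its natural decomposition has a summand of class 3.
We glue on a second Heisenberg algebra along the centre, so that the triple commutators cancel on a diagonal.

\begin{Thm} \label{four}
There is a finite-dimensional nilpotent Lie algebra over $k$ of derived length 4 which is the sum of an abelian subalgebra and a subalgebra of class 2.
\end{Thm}

\begin{proof}
Consider the superalgebra $k[x,y]\otimes\Lambda(dx,dy,\varepsilon_1,\varepsilon_2)$ with the de Rham differential $d$, where $d\varepsilon_j=0$.
Give degree 1 to $x,y,dx,dy$ and degree 0 to $\varepsilon_1,\varepsilon_2$.
Let $R$ be the even part modulo the elements of degree at least 5. It is a finite-dimensional commutative algebra. Let $\m$ be its ideal of positive degree.
The maps $D_j=\varepsilon_jd$ are derivations of $R$ that preserve $\m$, and
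\begin{equation} \label{der}
D_iD_j=0\ \mbox{ for all } i,j,\qquad x^2\,(D_1x)(D_2y)\neq 0.
\end{equation}

Let $H$ be the span of $D_1$ and $D_2$. The metabelian Lie algebra $G=\m\rtimes H$ acts nilpotently on $R$, with $\m$ acting by multiplication.
It acts on $V=R\oplus R^*$ preserving the standard symplectic form $\omega$.
By \eqref{der} the subspace $V_1=HV$ is killed by $H$, and so $\omega(V_1,V_1)=0$.

Let $W_0=V/V_1$, with elements $\bar v$ for $v\in V$. Let $W_1$ be a second copy of $V_1$, with elements $u'$ for $u\in V_1$.
We make $W=W_0\oplus W_1$ into a $G$-module by
$$\m W=0,\qquad h\bar v=(hv)',\qquad hu'=0\qquad (h\in H).$$
We extend $\omega$ to an alternating form on $V\oplus W$ by
$$\omega(V,W)=\omega(W_0,W_0)=\omega(W_1,W_1)=0,\qquad \omega(\bar v,u')=-\omega(v,u).$$
The extended form is $G$-invariant, because
$$\omega(h\bar v_1,\bar v_2)+\omega(\bar v_1,h\bar v_2)=-\omega(hv_1,v_2)-\omega(v_1,hv_2)=0.$$
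Define
$$L=G\ltimes(V\oplus W\oplus kz),$$
where $z$ is central and $[p,q]=\omega(p,q)z$ for $p,q\in V\oplus W$. This algebra is nilpotent, of derived length at most 4. It is the sum of
$$A=\m\oplus W_0\qquad\mbox{and}\qquad B=H\oplus\{v+\bar v:v\in V\}\oplus W_1\oplus kz.$$

The subspace $A$ is an abelian subalgebra.
Since $[h,v+\bar v]=hv+(hv)'$, the space $[B,B]$ lies in the span of $z$ and the elements $u+u'$ with $u\in V_1$. These elements belong to $B$, as $\bar u=0$.
They commute with $H$ and with $W_1$, and
$$[v+\bar v,u+u']=\big(\omega(v,u)-\omega(v,u)\big)z=0.$$
So $B$ is a subalgebra of class at most 2.

It remains to see that $L^{(3)}\neq 0$. By \eqref{der} there is $\lambda\in R^*$ that does not vanish on $x^2(D_1x)(D_2y)$.
The elements $D_1x=[D_1,x]$ and $D_2y=[D_2,y]$ of $\m$ lie in $L^{(1)}$. Viewing $1\in R$ and $\lambda$ as elements of $V$, we get two elements
$$r=[D_2y,[x,1]]\in R,\qquad \mu=[D_1x,[x,\lambda]]\in R^*$$
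of $L^{(2)}$. Their bracket is $\pm\lambda\big(x^2(D_1x)(D_2y)\big)z\neq 0$.
In particular $B$ is not abelian, by It\^o's argument.
\end{proof}

The derived length of $B$ is only logarithmic in $c$. The second example shows that no such bound holds for $L$.
It uses the Grassmann envelope of a superalgebra, a standard device in the theory of polynomial identities \cite{Kemer}.

\begin{Thm} \label{root}
For every $c\geq 1$ there is a Lie algebra over $k$ of derived length at least $\lfloor\sqrt{2c}\rfloor$ which is the sum of an abelian subalgebra and a nilpotent subalgebra of class at most $c$.
\end{Thm}

\begin{proof}
Let $n=\lfloor\sqrt{2c}\rfloor$. On the exterior algebra $\Lambda(\xi_1,\dots,\xi_n)$ consider the odd derivations $\partial_j=\partial/\partial\xi_j$, and write $\xi_P$ for the monomial with set of indices $P$.
For $0\leq i<n$ let $\s_i$ be the Lie superalgebra spanned by the triangular derivations
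$$\xi_P\,\partial_j,\qquad i<j\leq n,\quad P\subseteq\{i+1,\dots,j-1\}.$$
If $\xi_P\partial_j\in\s_{i+1}$ then $[\partial_{i+1},\xi_{i+1}\xi_P\partial_j]=\xi_P\partial_j$. Hence $[\s_i,\s_i]\supseteq\s_{i+1}$, and $\s_0^{(n-1)}$ contains $\partial_n$.

Let $E$ be an exterior algebra on infinitely many generators, and let $L$ be the even part of $E\otimes\s_0$. It is a Lie algebra of derivations of $E\otimes\Lambda(\xi_1,\dots,\xi_n)$.
A non-zero iterated bracket of homogeneous elements of $\s_0$ gives one of the same shape in $L$, if we multiply its odd arguments by distinct generators of $E$. Therefore $L^{(n-1)}\neq 0$.

Give degree $n-i$ to $\xi_i$ and degree 0 to $E$. The $\partial_j$ have degree at most 0, while for $P\neq\emptyset$ the degree of $\xi_P\partial_j$ lies between 1 and $n(n-1)/2\leq c$.
So the part of $L$ of degree at most 0 is an abelian subalgebra, and the part of positive degree is a nilpotent subalgebra of class at most $c$.
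\end{proof}

\begin{cor} \label{groups}
Let $N$ be a simply connected nilpotent Lie group which is the product $N_1N_2$ of a connected abelian subgroup and a connected subgroup of class at most $c$.
Then $N$ has derived length at most $26c$. For $c=2$ there is such a group of derived length 4.
\end{cor}

\begin{proof}
The set $N_1N_2$ is the orbit of the identity under the two-sided action of $N_1\times N_2$.
This is an algebraic action of a unipotent group on an affine space, so its orbits are closed \cite{Ros}.
The orbit of the identity is open exactly when the Lie algebras of $N_1$ and $N_2$ span that of $N$. Hence this last condition is equivalent to $N=N_1N_2$.
The class and the derived length of a connected nilpotent Lie group are those of its Lie algebra, and Theorems \ref{main} and \ref{four} apply.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Burde} D. Burde, {\em Derived length and nildecomposable Lie algebras}, arXiv:1212.3113.

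\bibitem{CS} J. Cossey and S. Stonehewer, {\em On the derived length of finite dinilpotent groups}, Bull. London Math. Soc. 30 (1998).

\bibitem{Goto} M. Goto, {\em Note on a characterization of solvable Lie algebras}, J. Sci. Hiroshima Univ. Ser. A-I 26 (1962).

\bibitem{Ito} N. It\^o, {\em \"Uber das Produkt von zwei abelschen Gruppen}, Math. Z. 62 (1955).

\bibitem{Kegel} O. H. Kegel, {\em Zur Nilpotenz gewisser assoziativer Ringe}, Math. Ann. 149 (1963).

\bibitem{Kemer} A. R. Kemer, {\em Ideals of identities of associative algebras}, Amer. Math. Soc., 1991.

\bibitem{Kos} A. I. Kostrikin, {\em A solvability criterion for a finite-dimensional Lie algebra}, Moscow Univ. Math. Bull. 37 (1982).

\bibitem{Pan} V. V. Panyukov, {\em On the solubility of Lie algebras of positive characteristic that split into a sum of two nilpotent subalgebras}, Russian Math. Surveys 45 (1990).

\bibitem{P1} A. P. Petravchuk, {\em Lie algebras which can be decomposed into the sum of an abelian subalgebra and a nilpotent subalgebra}, Ukrainian Math. J. 40 (1988).

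\bibitem{P2} A. P. Petravchuk, {\em On the derived length of the sum of two nilpotent Lie algebras}, as cited in \cite{Burde}.

\bibitem{Ros} M. Rosenlicht, {\em On quotient varieties and the affine embedding of certain homogeneous spaces}, Trans. Amer. Math. Soc. 101 (1961).

\bibitem{Z1} P. Zusmanovich, {\em A Lie algebra that can be written as a sum of two nilpotent subalgebras, is solvable}, arXiv:0911.5418.

\bibitem{Z2} P. Zusmanovich, {\em Lie algebras and around: selected questions}, arXiv:1608.05863.

\end{thebibliography}

\end{document}
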